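# Every affine algebraic group is the automorphism group of a smooth Fano variety

Claude

*Autonomous unpublished manuscript*

**Abstract.** The automorphism group scheme of a smooth Fano variety is affine and of finite type. We prove the converse over every field, and for flat group schemes over every Dedekind domain. The variety can be chosen rational and of Picard number two. The proof uses the rigidity of the natural basis of an evolution algebra to reduce the computation of a stabilizer to a question about a graph. The same idea realizes every such group as the automorphism group scheme of a simple commutative algebra. This removes the restrictions on the base in theorems of Gordeev–Popov and Milne. We also answer Milne's question on non-neutral tannakian categories.

## 1. Introduction

The inverse Galois problem for algebraic groups [BS] asks which algebraic groups are automorphism group schemes of proper varieties. We solve it for smooth Fano varieties, that is, smooth projective geometrically connected varieties with ample anticanonical class. The automorphism group scheme of such a variety is a closed subgroup of a projective linear group, by a pluri-anticanonical embedding. We show that there is no other restriction.

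### Previous results

**Varieties.** Brion [Br] and Brion–Schröer [BS] realized every connected algebraic group as the identity component of the automorphism group scheme of a projective variety. The strongest result for affine groups is due to Florence [F]: every affine group scheme of finite type over a field is the full automorphism group scheme of a smooth projective variety. His varieties are blow-ups, and his theorem does not make the anticanonical class ample. For Fano varieties there are classifications in low dimension, such as that of the threefolds with infinite automorphism group [KPS, CPS]. I know of no earlier general realization theorem for Fano varieties.

**Algebras.** Algebras here need not be associative or unital.

- Gordeev and Popov [GP] realized every smooth affine group as the reduced automorphism group of a simple algebra. The field must have sufficiently many elements, with a bound depending on the group.
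- Milne [M] realized every affine group scheme of finite type by an algebra, not required to be simple, over fields with at least 8 elements. He also treated flat groups over Dedekind domains with enough units. He deduced a statement for neutral tannakian categories and asked whether it holds for non-neutral ones [M, Corollary 2 and Question 1].
- Kaygorodov, Martín González and Viruel [KMV, Theorem 10] realized every *finite* group by a simple evolution algebra over every field.

The algebras of [GP] and [M] are noncommutative.

### New results

In Theorems A and B, $k$ is any field or Dedekind domain, and $G$ is any flat affine group scheme of finite type over $k$.

**Theorem A.** *There is a smooth projective $k$-scheme $X$ with $\mathbf{Aut}_{X/k}\cong G$, all of whose fibres are rational Fano varieties of Picard number two. Each fibre is a projective bundle over a projective space.*

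Thus **a group scheme over a field is the automorphism group scheme of a smooth Fano variety if and only if it is affine and of finite type.** The group may be disconnected, non-reductive or non-reduced. Theorem A strengthens Florence's theorem in two ways: the variety is Fano, and the base may be a ring such as $\mathbb Z$.

**Theorem B.** *There is a commutative $k$-algebra $A$, finitely generated and projective as a module, such that $\mathbf{Aut}(A)\cong G$ and $A\otimes_k\kappa$ is simple for every field $\kappa$ over $k$.*

**Theorem C.** *Let $\mathcal C$ be an algebraic tannakian category over a field $k$, neutral or not. There is a commutative algebra $A$ in $\mathcal C$ such that, for every fibre functor $\omega$ over an extension field of $k$, the algebra $\omega(A)$ is simple and $\mathbf{Aut}^{\otimes}(\omega)=\mathbf{Aut}(\omega(A))$.*

Theorem C answers Milne's question affirmatively.

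### The method

An *evolution algebra* has a *natural basis* $(e_i)$, meaning that $e_ie_j=0$ for $i\ne j$. Its graph has an arrow $i\to j$ when $e_j$ occurs in $e_i^2$. Cabrera Casado, Siles Molina and Velasco [CSV] exploit the fact that, when $e_i^2\neq0$, multiplication by $e_i$ is a rank-one operator which extracts the $i$-th coordinate. If all $e_i^2\neq 0$, this forces every direct-sum decomposition to respect the basis, and the rest is read from the graph [CSV, §5]. See also Elduque–Labra [EL].

We tensor these rank-one operators with a representation of $G$ and place them in a space of matrices $K$, where they are the only elements of minimal nonzero rank, up to scalars. Every symmetry of $K$ then respects the natural basis, and a graph argument shows that it comes from $G$. The space $K$ defines a vector bundle whose projectivization is Fano.

Three other ideas are borrowed. Section 2 adapts Chevalley's stabilizer argument and the truncated tensor algebra of [GP, M]. Rank conditions are used to force block structure in [FGS]. Symmetries of Steiner bundles are related to stabilizers of tensors in [AO].

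### Conventions

A *lattice* is a finitely generated projective $k$-module, and all representations are on lattices. The letter $R$ denotes a commutative associative unital $k$-algebra, and $M_R=M\otimes_kR$. A map of lattices that is injective over every residue field is a split injection. We use the following standard fact.

**Lemma 1.** *A morphism of schemes locally of finite type over $k$ is an isomorphism if it is bijective on $R$-points for every Artin local $R$.*

*Proof.* It is étale by the infinitesimal criterion [EGA, 17.14.2]. Taking $R$ to be a field shows that it is radicial and surjective. An étale radicial morphism is an open immersion [EGA, 17.9.1]. ∎

## 2. Encoding the group

A *presentation* of $G$ consists of:

- a closed embedding $G\subset\mathrm{GL}(V)$, with $V\neq0$ free of finite rank;
- an integer $d\ge1$ and a finite direct sum $Z=\bigoplus_a V^{\otimes j(a)}$, with $0\le j(a)\le d$;
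- a surjection $q:Z\to Q$ of representations of $G$ such that $G$ is the scheme-theoretic stabilizer of $\ker q$ in $\mathrm{GL}(V)$.

**Lemma 2.** *$G$ has a presentation. Any closed embedding $G\subset\mathrm{GL}_m$ with $m\geq1$ can be used.*

*Proof.* By [M, Theorem 3], $G$ embeds as a closed subgroup of the general linear group of a lattice. Adding a trivial representation, we may assume that this lattice is $V=k^m$ with $m\ge1$. Choose $d\ge1$ such that $G$ is cut out of $\mathrm{GL}_m$ by polynomials of degree at most $d$ in the matrix entries.

Let $Z$ have one summand $V^{\otimes j}$ for each $0\le j\le d$ and each multi-index $a\in\{1,\dots,m\}^j$. For $z=(z_a)\in Z$ put
$$f_z(x)=\sum_a\big(a\text{-th coordinate of }x^{\otimes j(a)}z_a\big).$$
Every polynomial of degree at most $d$ has this form, and $f_{hz}(x)=f_z(xh)$.

Let $q(z)=f_z|_G$, and let $Q\subset\mathcal O(G)$ be the image of $q$. As $G$ is flat, $Q$ is torsion-free and hence a lattice. The map $q$ is equivariant for right translation, so $G$ stabilizes $\ker q$ and acts on $Q$.

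Conversely, suppose $h\in\mathrm{GL}(V_R)$ stabilizes $(\ker q)_R$. For $z\in\ker q$ we get $f_z(h)=f_{hz}(1)=0$. Hence $h\in G(R)$. ∎

Fix a presentation and form the representation
$$W=W_0\oplus\dots\oplus W_d\oplus Q,\qquad W_j=V^{\otimes j}.$$
Let $n\ge2$ be its rank, and let $w_0=1\in W_0=k$. We equip $W$ with the following $G$-equivariant data:

- the projectors $p_j$ onto $W_j$;
- the components $q_a:W_{j(a)}\to Q$ of $q$, extended by zero to endomorphisms of $W$;
- the product $v\cdot x=v\otimes x$ for $v\in W_1$, $x\in W_j$ and $0\le j<d$, all other products of summands being zero.

For $v\in V$ write $L_v(x)=v\cdot x$. Let $\Lambda_1,\dots,\Lambda_s\subset\mathrm{End}(W)$ be the list
$$\Lambda_1=k\cdot\mathrm{id},\qquad kp_j\ \ (\text{all }j),\qquad k(p_0+q_a)\ \ (\text{all }a),\qquad \{L_v:v\in V\}.$$
Then $s\ge2$. Each $\Lambda_t$ is a nonzero direct summand, because the displayed generators are nonzero over every residue field and $L_vw_0=v$.

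**Lemma 3.** *Let $g\in\mathrm{GL}(W_R)$.*

1. *$g$ preserves the product and commutes with all $p_j$ and $q_a$ if and only if $g\in G(R)$.*
2. *$g$ normalizes every $(\Lambda_t)_R$ if and only if $g=cg_0$ with $c\in R^\times$ and $g_0\in G(R)$. This factorization is unique.*

*Proof.* The "if" statements follow from equivariance. Uniqueness holds because $G$ fixes $w_0$.

(1) The map $g$ preserves every summand of $W$. Let $h=g|_{V_R}$. The identity $v\cdot w_0=v$ forces $gw_0=w_0$, and by induction $g$ acts on $(W_j)_R$ as $h^{\otimes j}$. Since $g$ commutes with the $q_a$, the element $h$ stabilizes $(\ker q)_R$, so $h\in G(R)$. As $q$ is surjective, $g$ and $h$ also agree on $Q_R$.

(2) We have $gp_jg^{-1}=cp_j$ for a unit $c$, and idempotence gives $c=1$. Next, $g(p_0+q_a)g^{-1}=c'(p_0+q_a)$ for a unit $c'$. Multiplying on the left by $p_0$ gives $c'=1$. So $g$ commutes with all $p_j$ and $q_a$.

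Rescale $g$ so that $gw_0=w_0$. If $gL_vg^{-1}=L_{v'}$, evaluation at $w_0$ gives $v'=gv$. Thus $g$ preserves the product, and (1) applies. ∎

## 3. A space of matrices with stabilizer $G$

Put $N=2n+2s+2$. Let $E$ be the evolution algebra with natural basis $e_0,\dots,e_N$ and
$$e_i^2=f_i:=e_{i+1}-e_i\qquad(\text{indices modulo }N+1).$$
Let $F=E^2$ be the span of the $f_i$. The relations among the $f_i$ are the multiples of $\sum_i f_i=0$. In particular, **any $N$ of the $f_i$ form a basis of $F$**. Set
$$U=E\otimes W,\qquad U'=F\otimes W.$$

For $\lambda\in\mathrm{End}(W)$, let $[i,j;\lambda]:U\to U'$ send $e_j\otimes w$ to $f_i\otimes\lambda w$ and kill $e_l\otimes W$ for $l\ne j$. Then
$$P_j:=[j,j;\mathrm{id}]$$
is multiplication by $e_j$, tensored with the identity of $W$.

Let $\Gamma$ be the directed graph on $\{0,\dots,N\}$ whose edge set is the disjoint union of
$$\Gamma_1=\{(i,i+1):0\le i<N\}\cup\{(N,0)\}$$
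and the sets
$$\Gamma_t=\{(i,i+t):0\le i\le N-t\},\qquad 2\le t\le s.$$
Here $\Gamma_1$ is the graph of $E$ without its loops. Put $D_t(\lambda)=\sum_{(i,j)\in\Gamma_t}[i,j;\lambda]$. Define $K\subset\mathrm{Hom}(U,U')$ to be the module of all maps
$$M(z,\lambda)=\sum_{j=0}^N z_jP_j+\sum_{t=1}^sD_t(\lambda_t),\qquad z_j\in k,\quad\lambda_t\in\Lambda_t.$$

Call the restriction of a map to $e_j\otimes W$ its $j$-th *column*. Each column of $M(z,\lambda)$ involves at most $s+1$ of the $f_i$, and these are part of a basis of $F$. So $(z,\lambda)\mapsto M(z,\lambda)$ is injective over every residue field, and $K$ is a direct summand.

**Lemma 4.** *Let $\kappa$ be a field over $k$, and let $M=M(z,\lambda)\in K_\kappa$.*

1. *If $\lambda\ne0$, then $\operatorname{rank}M>2n$.*
2. *If $\lambda=0$, then $\operatorname{rank}M=n$ when exactly one $z_j$ is nonzero, and $\operatorname{rank}M\ge2n$ when at least two are.*

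*In particular, $K_\kappa$ contains no element of rank one.*

*Proof.* (1) Let $t$ be maximal with $\lambda_t\ne0$. Use the basis $f_0,\dots,f_{N-1}$ of $F$. For $t\le j\le N-1$, column $j$ involves only $f_{j-t},\dots,f_j$. Hence the submatrix with block rows $0,\dots,N-1-t$ and block columns $t,\dots,N-1$ is block triangular. It has $N-t$ diagonal blocks, all equal to $\lambda_t$. Its rank is at least $N-s>2n$.

(2) The image of $M$ is $\sum_{z_j\ne0}f_j\otimes W_\kappa$, and any two of the $f_j$ are independent. ∎

So the natural basis can be recovered from $K$ over a field. To treat non-reduced groups we need this over Artin rings too.

**Lemma 5.** *Let $R$ be Artin local. Suppose $M\in K_R$ has the form $\beta P_j\alpha^{-1}$ with $\alpha\in\mathrm{GL}(U_R)$ and $\beta\in\mathrm{GL}(U'_R)$. Then $M=cP_l$ for some $l$ and some $c\in R^\times$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal and $\kappa$ the residue field. By Lemma 4, the reduction of $M$ is a nonzero multiple of some $P_l$. Let $K'\subset K$ be the summand defined by $z_l=0$. After dividing by a unit, we have $M=P_l+M'$ with $M'\in\mathfrak mK'_R$. Let $\mathfrak a\subset\mathfrak m$ be the ideal generated by the coordinates of $M'$ in a basis of $K'_R$.

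Choose bases of $U_R$ and $U'_R$ in which
$$P_l=\begin{pmatrix}1_n&0\\0&0\end{pmatrix},\qquad M'=\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix}.$$
All entries of $M'$ lie in $\mathfrak a$. All minors of $M$ of size $n+1$ vanish, as they do for $P_j$. Therefore
$$M_{22}=M_{21}(1_n+M_{11})^{-1}M_{12}\equiv0\pmod{\mathfrak a^2}.$$

Consider the linear map $\delta:K'_R\to\mathrm{Hom}(\ker P_l,\operatorname{coker}P_l)$ that takes the lower right block. It is injective modulo $\mathfrak m$. Indeed, suppose $M(z,\lambda)\in K'_\kappa$ maps $\ker P_l$ into $\operatorname{im}P_l$. Then it has rank at most $2n$, so $\lambda=0$ by Lemma 4. It follows that $z_if_i\in\kappa f_l$ for all $i\ne l$, so $z=0$.

Thus $\delta$ has a left inverse. Since $\delta(M')=M_{22}$, we get $\mathfrak a\subset\mathfrak a^2$. As $\mathfrak a$ is nilpotent, it is zero. ∎

**Proposition 6.** *Let $R$ be Artin local. The pairs $(\alpha,\beta)\in\mathrm{GL}(U_R)\times\mathrm{GL}(U'_R)$ with $\beta K_R\alpha^{-1}=K_R$ are exactly the pairs*
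$$\big(c\,(1\otimes g_0),\ c'(1\otimes g_0)\big),\qquad c,c'\in R^\times,\quad g_0\in G(R).$$
*They form a group isomorphic to $R^\times\times R^\times\times G(R)$.*

*Proof.* These pairs stabilize $K_R$, and their parameters are unique, by Lemma 3. Now let $(\alpha,\beta)$ be any pair stabilizing $K_R$.

*Step 1: the pair respects the natural basis.* By Lemma 5, $\beta P_j\alpha^{-1}=c_jP_{\pi(j)}$ with $c_j\in R^\times$. The map $\pi$ is a permutation because the $P_j$ are linearly independent.

Comparing images gives $\beta(f_j\otimes w)=f_{\pi(j)}\otimes g_jw$ for some $g_j\in\mathrm{GL}(W_R)$. Summing over $j$ gives $\sum_jf_{\pi(j)}\otimes g_jw=0$. So all $g_j$ are equal, say to $g$.

Since $e_j\otimes W_R=\bigcap_{l\ne j}\ker P_l$, the map $\alpha$ sends this module onto $e_{\pi(j)}\otimes W_R$. The identity $\beta P_j=c_jP_{\pi(j)}\alpha$ now gives
$$\alpha(e_j\otimes w)=c_j^{-1}e_{\pi(j)}\otimes gw.$$
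Consequently
$$\beta D_t(\lambda)\alpha^{-1}=\sum_{(i,j)\in\Gamma_t}c_j\,[\pi(i),\pi(j);g\lambda g^{-1}].\tag{1}$$

For $\lambda\in(\Lambda_t)_R$, this equals some element $M(z,\mu)$ of $K_R$. In any one column, the two expressions together involve at most $2s+2\le N$ of the $f_i$. We may therefore compare them term by term.

*Step 2: the permutation is trivial.* Take $\lambda\ne0$ in (1), for each $t$. We see that $\pi$ maps edges of $\Gamma$ to edges of $\Gamma$, so it is an automorphism of this finite graph.

The only vertices of in-degree one are $0$ and $1$. As $(0,1)$ is an edge and $(1,0)$ is not, $\pi(0)=0$. Every edge that does not end at $0$ increases the index. Hence $\pi(i)<\pi(i+1)$ for $0\le i<N$, and $\pi$ is the identity.

*Step 3: the scalars agree.* Take $t=1$ and $\lambda=\mathrm{id}$ in (1). Every vertex $j$ is the end of an edge of $\Gamma_1$, so $c_j\,\mathrm{id}=\mu_1$ for all $j$. Thus all $c_j$ are equal.

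Now (1) shows that $g(\Lambda_t)_Rg^{-1}\subset(\Lambda_t)_R$ for every $t$. Applying this to the inverse pair gives equality. Lemma 3(2) finishes the proof. ∎

## 4. Proof of Theorem A

We write $\mathbb P(M)=\operatorname{Proj}\operatorname{Sym}M$ for the space of rank-one quotients of $M$. Put
$$T=\mathrm{Hom}(U,U')/K,$$
and let $\theta:U^*\otimes U'\to T$ be the quotient map. The lattices $U$, $U'$ and $T$ have ranks $u=(N+1)n$, $u'=Nn$ and $\nu$, say. Since $\operatorname{rank}K\le N+1+sn^2\le2(N+1)n^2$, we have
$$u-u'=n\ge2,\qquad \nu\ge(N-2)(N+1)n^2>u.\tag{2}$$

### The variety

On $\mathbb P(U)$, tensor the inclusion $\mathcal O(-1)\to U^*\otimes\mathcal O$ with $U'$ and compose with $\theta$. This gives a map $U'\otimes\mathcal O(-1)\to T\otimes\mathcal O$. At a point given by $0\neq\ell\in U^*_\kappa$, it is $y\mapsto\theta(\ell\otimes y)$. This is injective, because $K_\kappa$ has no element of rank one. So we have an exact sequence
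$$0\to U'\otimes\mathcal O(-1)\to T\otimes\mathcal O\to\mathcal S\to0\tag{3}$$
in which $\mathcal S$ is locally free of rank $r=\nu-u'$. By (2), $r>n$. Define
$$X=\mathbb P(\mathcal S)\subset\mathbb P(U)\times\mathbb P(T).$$

The scheme $X$ is smooth and projective over $k$. Its fibres are projectivized vector bundles over projective spaces, so they are rational and have Picard number two.

Let $H$ and $\xi$ be the restrictions to $X$ of the two hyperplane classes. By (3), $\det\mathcal S$ has degree $u'$. The formula for the canonical class of a projective bundle gives, on each fibre,
$$-K_X=(u-u')H+r\xi=nH+r\xi.\tag{4}$$
This is the restriction of an ample class on the product. Hence every fibre is Fano.

The construction is $G$-equivariant, so there is a homomorphism $G\to\mathbf{Aut}_{X/k}$. The target is a scheme locally of finite type [Gr]. By Lemma 1, it remains to show that $G(R)\to\mathrm{Aut}_R(X_R)$ is bijective for every Artin local $R$.

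### Automorphisms fix $H$ and $\xi$

Let $\varphi\in\mathrm{Aut}_R(X_R)$. The formula for the Picard group of a projective bundle, applied twice, gives $\mathrm{Pic}(X_R)=\mathbb ZH\oplus\mathbb Z\xi$.

Let $\kappa$ be the residue field. A line in a fibre of $X_\kappa\to\mathbb P(U_\kappa)$ has degrees $(0,1)$ with respect to $(H,\xi)$. A fibre of $X_\kappa\to\mathbb P(T_\kappa)$ over a rational point is cut out of $\mathbb P^{u-1}$ by $u'$ linear equations. By (2) it contains a line, and this line has degrees $(1,0)$.

Therefore $xH+y\xi$ is ample exactly when $x,y>0$. It follows that $\varphi^*$ permutes $H$ and $\xi$. It fixes the class (4), and $r\ne n$, so it fixes both.

### Automorphisms stabilize $K$

Sequence (3) and the vanishing of all cohomology of $\mathcal O(-1)$ give
$$H^0(X_R,\mathcal O)=R,\qquad H^0(X_R,H)=U_R,\qquad H^0(X_R,\xi)=T_R.$$
Twist (3) by $\mathcal O(1)$ and take sections. This gives an exact sequence
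$$0\to U'_R\xrightarrow{\ \iota\ }U_R\otimes T_R\to H^0(X_R,H+\xi).$$
The last map is multiplication of sections, and $\iota$ is characterized by $(\ell\otimes1)\iota(y)=\theta(\ell\otimes y)$.

Lift $\varphi$ to the line bundles of classes $H$ and $\xi$. Each lift is unique up to $R^\times$. The lifts act on sections by some $\alpha\in\mathrm{GL}(U_R)$ and $\gamma\in\mathrm{GL}(T_R)$. These determine $\varphi$, since $X$ is embedded in $\mathbb P(U)\times\mathbb P(T)$.

The map $\alpha\otimes\gamma$ preserves the kernel of multiplication. So there is a unique $\beta\in\mathrm{GL}(U'_R)$ with $(\alpha\otimes\gamma)\iota=\iota\beta$. Equivalently,
$$\gamma\,\theta(M)=\theta(\beta M\alpha^{-1})\qquad\text{for all }M\in\mathrm{Hom}(U_R,U'_R).\tag{5}$$
In particular, $(\alpha,\beta)$ stabilizes $K_R=\ker\theta_R$.

Conversely, a pair $(\alpha,\beta)$ stabilizing $K_R$ defines $\gamma$ by (5), and hence an automorphism of $X_R$. This automorphism is trivial exactly when $\alpha$ and $\gamma$ are scalars. By the identity $(\alpha\otimes\gamma)\iota=\iota\beta$ and (5), this happens exactly when $\alpha$ and $\beta$ are scalars. Thus
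$$\mathrm{Aut}_R(X_R)=\{(\alpha,\beta):\beta K_R\alpha^{-1}=K_R\}\big/(R^\times\times R^\times).$$
By Proposition 6, $G(R)$ maps bijectively onto this group. This proves Theorem A. ∎

## 5. Proof of Theorem B

We first make the product of $W$ commutative. Let
$$Y=W^{\oplus3}\oplus(W^{\oplus3})^*,$$
with its perfect symmetric pairing $\langle x+\phi,x'+\phi'\rangle=\phi(x')+\phi'(x)$. Write $x^{(i)}$ for $x\in W$ placed in the $i$-th copy. Define a commutative product on $Y$ by
$$x^{(1)}*y^{(2)}=y^{(2)}*x^{(1)}=(x\cdot y)^{(3)},$$
all other products of summands being zero. Every multiplication operator of $*$ has trace zero, since it takes values in the third copy of $W$ and kills that copy.

Let $S_1,\dots,S_{l-1}$ be the following endomorphisms of $Y$:

- the identity $S_1$;
- the nine matrix units on $W^{\oplus3}$, extended by zero;
- the operators $p_j$ and $q_a$ on the first copy of $W$, extended by zero.

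Consider an automorphism of $Y_R$ that preserves the pairing and $*$ and commutes with all $S_i$. The matrix units force it to preserve $W_R^{\oplus3}$ and the dual summand, and to act on $W_R^{\oplus3}$ as $g\oplus g\oplus g$. The pairing determines it on the dual summand. Lemma 3(1) gives $g\in G(R)$. Hence
$$\mathbf{Aut}\big(Y,\langle\,,\rangle,*,(S_i)\big)=G.\tag{6}$$

Put $S_0=S_l=0$ and $t_i=\operatorname{tr}S_i$. Let $\Phi$ be the evolution algebra with natural basis $\epsilon_0,\dots,\epsilon_l$ and
$$\epsilon_i^2=\epsilon_0+\epsilon_{i+1}-t_i\epsilon_i,\qquad\text{where }\epsilon_{l+1}:=0.\tag{7}$$
Extend its product to a commutative product on $A=\Phi\oplus Y$ by
$$\epsilon_iy=S_iy,\qquad yy'=\langle y,y'\rangle\epsilon_0+y*y'\qquad(y,y'\in Y).$$
The group $G$ acts on $A$ by automorphisms, trivially on $\Phi$.

**Automorphisms.** Let $\tau(x)$ be the trace of multiplication by $x$ on $A$. Then
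$$\tau(\epsilon_i)=(\delta_{i0}-t_i)+t_i=\delta_{i0},\qquad\tau(Y)=0.$$
So $\tau$ is the $\epsilon_0$-coordinate. The form $B(x,x')=\tau(xx')$ satisfies
$$B(\epsilon_i,\epsilon_j)=\delta_{ij},\qquad B(\epsilon_i,y)=0,\qquad B(y,y')=\langle y,y'\rangle.$$
It is therefore perfect, and $B(\epsilon_0,\cdot)=\tau$.

Any automorphism $\sigma$ of $A_R$ preserves $\tau$ and $B$, so it fixes $\epsilon_0$. By (7) it then fixes $\epsilon_1,\epsilon_2,\dots$ in turn. Hence it preserves $Y_R=\Phi_R^\perp$, together with the pairing, the product $*$ and the operators $S_i$. By (6), $\sigma\in G(R)$.

**Simplicity.** Work over a field $\kappa$. A finite-dimensional evolution algebra is simple if the squares of its natural basis span it and its graph is strongly connected [CSV, Corollary 4.10]. We have $\epsilon_l^2=\epsilon_0$, so by (7) and induction the squares span $\Phi_\kappa$. The graph contains the cycle $0\to1\to\dots\to l\to0$. Thus $\Phi_\kappa$ is simple.

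Let $I\ne0$ be an ideal of $A_\kappa$. As $B$ is nondegenerate, $I$ contains an element $x$ with $\tau(x)\ne0$. Since $S_0=0$, the product $\epsilon_0x=\tau(x)(\epsilon_0+\epsilon_1)$ is a nonzero element of $I\cap\Phi_\kappa$. So $\Phi_\kappa\subset I$, and then $Y_\kappa=\epsilon_1Y_\kappa\subset I$. ∎

## 6. Proof of Theorem C

We use the following standard facts ([D]; [S, III.3.3]). The category $\mathcal C$ is the category of vector bundles on its gerbe $\mathcal G$ of fibre functors. Since $\mathcal C$ is algebraic, it has a fibre functor $\omega_0$ over a finite extension $L/k$, and $G=\mathbf{Aut}^\otimes(\omega_0)$ is an affine $L$-group of finite type. Any two fibre functors over fields become isomorphic over a common extension field.

The projection $\rho:BG=\mathcal G_L\to\mathcal G$ is finite and flat. The functor $\rho^*$ is $\omega_0$, with its action of $G$. The functor $\rho_*$ is exact and preserves vector bundles. The counit $\rho^*\rho_*M\to M$ is surjective, because $\rho$ is affine.

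We first construct a presentation of $G$ inside $\mathcal C$. Choose a nonzero faithful representation $M$ of $G$ and put $V=\rho_*M$. Then $\rho^*V$ surjects onto $M$, so it is faithful. Apply Lemma 2 over $L$. It gives a direct sum $Z$ of tensor powers of $V$ and an exact sequence
$$0\to J\to\rho^*Z\to Q\to0$$
such that $G$ is the stabilizer of $J$ in $\mathrm{GL}(\rho^*V)$.

Let $b_1,\dots,b_e$ be a basis of $L/k$. It identifies $\rho_*\rho^*Z=L\otimes_kZ$ with $Z^{\oplus e}$. Pushing forward gives an exact sequence in $\mathcal C$:
$$0\to\rho_*J\to Z^{\oplus e}\xrightarrow{\ \tilde q\ }\rho_*Q\to0.$$
The counit $(\rho^*Z)^{\oplus e}\to\rho^*Z$ is $(z_i)\mapsto\sum b_iz_i$. It is $\mathrm{GL}(\rho^*V)$-equivariant, and it maps $\rho^*\rho_*J$ onto $J$. So the stabilizer of $\rho^*\rho_*J$ is contained in that of $J$, which is $G$. It also contains $G$. Therefore $\omega_0$ takes $(V,Z^{\oplus e},\tilde q)$ to a presentation of $G$.

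The construction of $A$ from a presentation in Sections 2 and 5 uses only direct sums, tensor products, duals and traces of endomorphisms. In $\mathcal C$ these traces lie in $\mathrm{End}(\mathbf 1)=k$, and fibre functors preserve all these operations. So the construction can be carried out in $\mathcal C$, with each line $k\epsilon_i$ replaced by the unit object.

We obtain a commutative algebra $A$ in $\mathcal C$. By Section 5, $\mathbf{Aut}(\omega_0(A))=G$, and $\omega_0(A)$ is simple over every extension of $L$.

Any other fibre functor $\omega$ becomes isomorphic to $\omega_0$ after a field extension. After that extension, $\omega(A)$ is simple and $\mathbf{Aut}^\otimes(\omega)\to\mathbf{Aut}(\omega(A))$ is an isomorphism. Both properties descend. ∎

**Remark.** The varieties of Theorem A have large dimension, and I have not tried to minimize it. I do not know which groups occur for smooth Fano varieties of Picard number one.

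## References

- [AO] V. Ancona, G. Ottaviani, *Unstable hyperplanes for Steiner bundles and multidimensional matrices*, arXiv:math/9910046.
- [Br] M. Brion, *On automorphisms and endomorphisms of projective varieties*, arXiv:1304.7472.
- [BS] M. Brion, S. Schröer, *The inverse Galois problem for connected algebraic groups*, arXiv:2205.08117.
- [CPS] I. Cheltsov, V. Przyjalkowski, C. Shramov, *Fano threefolds with infinite automorphism groups*, Izv. Math. 83 (2019), 860–907.
- [CSV] Y. Cabrera Casado, M. Siles Molina, M. V. Velasco, *Evolution algebras of arbitrary dimension and their decompositions*, Linear Algebra Appl. 495 (2016), 122–162.
- [D] P. Deligne, *Catégories tannakiennes*, The Grothendieck Festschrift II, Birkhäuser, 1990.
- [EGA] A. Grothendieck, *Éléments de géométrie algébrique IV₄*, Publ. Math. IHÉS 32 (1967).
- [EL] A. Elduque, A. Labra, *Evolution algebras and graphs*, J. Algebra Appl. 14 (2015).
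- [F] M. Florence, *Realisation of linear algebraic groups as automorphism groups*, arXiv:2311.04118.
- [FGS] V. Futorny, J. A. Grochow, V. V. Sergeichuk, *Wildness for tensors*, Linear Algebra Appl. 566 (2019), 212–244.
- [GP] N. L. Gordeev, V. L. Popov, *Automorphism groups of finite dimensional simple algebras*, Ann. of Math. 158 (2003), 1041–1065.
- [Gr] A. Grothendieck, *Les schémas de Hilbert*, Séminaire Bourbaki, exposé 221 (1961).
- [KMV] I. Kaygorodov, C. Martín González, A. Viruel, *Evolution algebras: a survey of results and a list of open problems*, arXiv:2610.22248.
- [KPS] A. Kuznetsov, Yu. Prokhorov, C. Shramov, *Hilbert schemes of lines and conics and automorphism groups of Fano threefolds*, arXiv:1605.02010.
- [M] J. S. Milne, *Algebraic groups as automorphism groups of algebras*, arXiv:2012.05708, version of December 2022.
- [S] N. Saavedra Rivano, *Catégories tannakiennes*, Lecture Notes in Math. 265, Springer, 1972.
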